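# American option prices in the Heston model: the obstacle problem without growth or regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the price of an American option in the Heston model for an arbitrary nonnegative payoff. After a possible modification of the payoff on a null set, the associated obstacle problem has a weak solution if and only if the price is locally integrable, and the price is then its only solution. No growth condition is imposed on the payoff or on the solution, the Feller condition is not needed, and the correlation may be $\pm1$. For the variational inequality of Lamberton and Terenzi, we prove uniqueness and identification for every nonnegative payoff, and we find exactly the weights for which their existence theorem holds without a domination condition. The main tool is a pointwise gradient estimate for the transition semigroup.

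**Keywords:** stochastic volatility; American options; degenerate parabolic problems; optimal stopping.

## 1 Introduction

In the Heston model [H], American options are usually priced by solving a parabolic obstacle problem. The classical theory does not show that this problem determines the price, because the generator degenerates at zero volatility and its coefficients are unbounded. The second difficulty has so far been handled by restricting the growth of the payoff and of the solution.

For European options, E. Ekström and J. Tysk [ET] and E. Bayraktar, C. Kardaras and H. Xing [BKX] prove uniqueness among functions growing at most linearly in the asset price. R. Boyko [Bo] discusses two sources of non-uniqueness: a missing boundary condition, and solutions outside the Tikhonov–Täcklind class. P. Daskalopoulos and P. Feehan [DF] solve the elliptic obstacle problem in weighted Sobolev spaces, and B. Alziary and P. Takáč [AT] study the linear parabolic equation for suitable weights. P. Feehan and C. Pop [FP] give stochastic representations of regular solutions under growth conditions.

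The closest work is Chapter 1 of the thesis of G. Terenzi [T], published with D. Lamberton in [LT]. There the parabolic variational inequality is solved, uniquely among functions below a prescribed supersolution. The solution is identified with the price for locally Lipschitz payoffs bounded by $C(e^x+e^{Ly})$, where $L<2\kappa/\sigma^2$. Perfect correlation is excluded. More recent papers concern the put: K. Nguyen and H. Chau [NC] prove viscosity uniqueness and regularity under the Feller condition, and J. Jeon, T. Kim and J. Oh [JKO] study the exercise boundary. The abstract theories of [MP, BM, Kl] require global integrability and a lower bounded form or an excessive measure.

Our aim is to show that the only condition needed is that the price be finite. The model for such a statement is Widder's theorem [W], by which a nonnegative solution of the heat equation is determined by its initial value. It has been extended to certain symmetric Dirichlet spaces [ES] and hypoelliptic operators [KPP]. The Heston operator is not symmetric, has a degenerate boundary, and need not be hypoelliptic when $\rho=1$. We argue by duality and truncation, a method used for instance in [BPSV]. The new ingredient is a bound for the volatility derivative of the semigroup by the semigroup itself (Proposition 3.2). It resembles the commutation inequality of Bakry and Émery [BE], but it comes from the positive drift of the volatility at zero.

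The paper is organized as follows. Section 2 contains the notations and the main results. In Section 3 we estimate the transition semigroup, and in Section 4 we deduce a comparison principle of Widder type. Section 5 identifies the solution with the price, using the penalization method of Bensoussan and Lions [BL]. Section 6 treats the variational inequality. A technical lemma is proved in the Appendix.

## 2 Notations and main results

### 2.1 The Heston model

Let $\kappa,\theta,\sigma>0$, $\rho\in[-1,1]$ and $\beta=2\kappa\theta/\sigma^2$. As in [T], $X$ is the log-price minus a suitable linear function of time. The pair $Z=(X,Y)$ lives in $\bar{\mathcal O}=\mathbb R\times[0,\infty)$ and solves
$$
dX_t=\Big(\frac{\rho\kappa\theta}{\sigma}-\frac{Y_t}2\Big)dt+\sqrt{Y_t}\,dB_t,\qquad dY_t=\kappa(\theta-Y_t)dt+\sigma\sqrt{Y_t}\,dW_t,
$$
with $d\langle B,W\rangle_t=\rho\,dt$. Its generator is
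$$
\mathcal Lu=y^{1-\beta}\operatorname{div}(y^\beta A\nabla u)-y\,b\cdot\nabla u,\qquad A=\frac12\begin{pmatrix}1&\rho\sigma\\ \rho\sigma&\sigma^2\end{pmatrix},\quad b=\Big(\frac12,\kappa\Big).
$$
Set $\xi=x-\rho y/\sigma$, $\bar\rho^2=1-\rho^2$ and $\bar\kappa=\rho\kappa/\sigma-1/2$. In the coordinates $(\xi,y)$,
$$
\mathcal L=\frac{\sigma^2}2y\,\partial_y^2+\kappa(\theta-y)\partial_y+y\mathcal B,\qquad \mathcal B=\frac{\bar\rho^2}2\partial_\xi^2+\bar\kappa\,\partial_\xi . \tag{2.1}
$$
Note that $\mathcal B=0$ exactly when $(\rho,\sigma)=(1,2\kappa)$.

Fix $T>0$. A *payoff* is a Borel function $\psi:[0,T]\times\bar{\mathcal O}\to[0,\infty)$, which includes the discount factor. Its *price* is
$$
u^*(t,z)=\sup_{\tau\in\mathcal T_{t,T}}\mathbb E\big[\psi(\tau,Z^{t,z}_\tau)\big]\in[0,\infty],
$$
where $\mathcal T_{t,T}$ is the set of stopping times with values in $[t,T]$.

### 2.2 American options and obstacle problems

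**Weak solutions.** Put $Q=(0,T]\times\bar{\mathcal O}$, $Q_\infty=(0,\infty)\times\bar{\mathcal O}$ and
$$
d\mathfrak n=m(y)\,dx\,dy,\qquad m(y)=y^{\beta-1}e^{-2\kappa y/\sigma^2}.
$$
Unless stated otherwise, integrals and $L^p$ spaces on subsets of $Q_\infty$ refer to $dt\,d\mathfrak n$. Open sets are relatively open, so test functions need not vanish at $y=0$.

The formal adjoint $\hat{\mathcal L}$ of $\mathcal L$ with respect to $\mathfrak n$ is obtained by replacing $\bar\kappa$ with $-\bar\kappa$ in (2.1). We write $\mathcal D=\partial_t+\mathcal L$ and $\mathcal D^*=-\partial_t+\hat{\mathcal L}$. For locally integrable $u$ we set $\langle\mathcal Du,\varphi\rangle=\int u\,\mathcal D^*\varphi$. The obstacle problem is
$$
\begin{cases}u\ge\psi\ \text{ in }Q,\qquad u(T)=\psi(T),\\ \mathcal Du\le0\ \text{ in }(0,T)\times\bar{\mathcal O},\\ \mathcal Du=0\ \text{ in }\{t<T,\ u>\psi\}.\end{cases} \tag{2.2}
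$$
If $u$ and $\psi$ are continuous, this makes sense in distributions. Under the Feller condition it is then enough to use test functions supported in $\{y>0\}$ (Remark A.1).

To treat general payoffs, we extend functions on $Q$ by zero for $t>T$. We denote by $f\delta_T$ the measure $\varphi\mapsto\int f\varphi(T)\,d\mathfrak n$. For $u$ smooth on $Q$, the distribution $\mathcal Du$ on $Q_\infty$ is the classical expression minus $u(T)\delta_T$.

**Definition 2.1.** A *supersolution* in an open set $U\subset Q_\infty$ is a function $v\in L^1_{loc}(U)$ with $v\ge\psi$ a.e. and $-\mathcal Dv\ge\psi(T)\delta_T$ in $U$. A *weak solution* of (2.2) is a supersolution $u$ in $Q_\infty$, vanishing for $t>T$, such that
$$
\mathcal D(u-v)_+\ge0\quad\text{in }U
$$
for every open set $U$ and every supersolution $v$ in $U$.

The last condition is the weak form of complementarity: where $u>v$ we have $u>\psi$, and so $\mathcal D(u-v)\ge0$. All the conditions are local.

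Two payoffs are *versions* of each other if they agree a.e. on $Q$ and their values at $T$ agree a.e. on $\bar{\mathcal O}$. Neither Definition 2.1 nor the variational inequality below distinguishes between versions, although their prices may differ. We call a payoff *reduced* if its price is a.e. at most the price of each of its versions. Every payoff has a reduced version, and every lower semicontinuous payoff is reduced (Proposition 5.1).

**The variational inequality.** Let $|\rho|<1$ and $\gamma,\mu>0$. Following [DF, T], let $d\mathfrak m=y^{\beta-1}e^{-\gamma|x|-\mu y}dx\,dy$ and $H=L^2(\mathfrak m)$. Let $V$ be the Sobolev space with norm $\|u\|_V^2=\int(y|\nabla u|^2+(1+y)u^2)\,d\mathfrak m$. The bilinear form of [T] is $a(u,v)=a_0(u,e^{-\gamma|x|-\mu y}v)$, where
$$
a_0(u,v)=\int y^\beta\big(A\nabla u\cdot\nabla v+(b\cdot\nabla u)v\big)\,dx\,dy .
$$
A *solution* of the variational inequality is a function $u\in L^2([0,T];V)$ with $\partial_tu\in L^2([0,T];H)$, $u\ge\psi$ a.e. and $u(T)=\psi(T)$, such that
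$$
-(\partial_tu,v-u)_H+a(u,v-u)\ge0\quad\text{for a.e. }t \tag{2.3}
$$
whenever $v\ge\psi$ and $v-u\in L^2([0,T];V)$. For a *local solution* we only require $u,\partial_tu,\sqrt y\,\nabla u\in L^2_{loc}(Q)$, and we only use perturbations $v-u$ with compact support in $Q$.

**Assumption $\mathcal H^1$** ([T]). We have $\psi\in C([0,T];H)$, $\sqrt{1+y}\,\psi\in L^2([0,T];V)$, $\psi(T)\in V$, and $|\partial_t\psi|\le\Psi$ for some $\Psi\in L^2([0,T];V)$.

Theorem 1.2.3 of [T] assumes $\mathcal H^1$ and $\psi\le\Phi$, where $\Phi$ is a regular supersolution satisfying, among other conditions, $(1+y)^{3/2}\Phi\in L^2([0,T];H)$. It gives a unique solution with $0\le u\le\Phi$. We only use the case of constant $\Phi$: *a bounded payoff satisfying $\mathcal H^1$ admits a solution of (2.3).* Theorem 1.2.4 of [T] identifies the solution with $u^*$ under the growth condition recalled in the Introduction and exponential bounds on the first derivatives of $\psi$.

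### 2.3 Characterization of the American price

**Theorem 2.2.** *Let $\rho\in[-1,1]$ and let $\psi$ be a reduced payoff. Problem (2.2) has a weak solution if and only if $u^*\in L^1_{loc}(Q)$. The weak solution is then unique and equals $u^*$ a.e. If $|\rho|<1$, the condition holds as soon as $u^*(0,z)<\infty$ for one point $z$.*

For continuous payoffs the characterization is pointwise.

**Theorem 2.3.** *Let $\rho\in[-1,1]$ with $(\rho,\sigma)\ne(1,2\kappa)$, and let $\psi$ be a continuous payoff. Problem (2.2) has a solution $u\in C(Q)$ in the sense of distributions if and only if $u^*$ is finite on $Q$, or equivalently $u^*\in L^1_{loc}(Q)$. In that case $u=u^*$ on $Q$, and the first entry time into $\{u^*=\psi\}$ is optimal from every point of $Q$.*

The statement is false for the excluded parameters (Remark 5.3). For payoffs of exponential growth, both theorems apply up to the moment explosion time, beyond which a solution need not exist (Remark 5.4).

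**Theorem 2.4.** *Let $|\rho|<1$ and $\gamma,\mu>0$.*

1. *For every reduced payoff, every local solution of (2.3) equals $u^*$ a.e.*
2. *If a reduced payoff satisfies $\mathcal H^1$ and $(1+y)u^*\in L^2([0,T];H)$, then $u^*$ solves (2.3).*
3. *The inequality (2.3) has a solution for every payoff satisfying $\mathcal H^1$ if and only if*
$$
\gamma^2+2\gamma\,|1-\rho\sigma\mu|+\sigma^2\mu^2\le4\kappa\mu . \tag{2.4}
$$

By part 1, the existence of a solution forces $\sqrt{1+y}\,u^*\in L^2([0,T];H)$. The integrability condition in part 2 is therefore necessary up to an arbitrarily small increase of $\mu$.

## 3 Estimates on the transition semigroup

In Sections 3–5 and in the Appendix, derivatives are taken in the coordinates $(\xi,y)$.

### 3.1 Regularity and duality

Let $P_t$ and $\hat P_t$ be the transition semigroups of $\mathcal L$ and $\hat{\mathcal L}$. They are exchanged by the reflection $\xi\mapsto-\xi$, so the results of this section apply to both.

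Given $Y$, the increment $\xi_t-\xi_0$ is Gaussian with mean $\bar\kappa I_t$ and variance $\bar\rho^2I_t$, where $I_t=\int_0^tY_s\,ds$. The process $Y$ is reversible with respect to $m(y)dy$, and time reversal preserves $I_t$. Hence
$$
\int g\,P_tf\,d\mathfrak n=\int f\,\hat P_tg\,d\mathfrak n\qquad(f,g\ge0). \tag{3.1}
$$
In particular $\mathfrak n$ is invariant, and both semigroups are contractions on $L^1(\mathfrak n)$. We set $\zeta(\omega)=\bar\rho^2\omega^2/2-i\bar\kappa\omega$.

**Lemma 3.1.** *If $f\in C_c^\infty(\bar{\mathcal O})$, then $P_tf$ is smooth on $[0,\infty)\times\bar{\mathcal O}$, its space derivatives are bounded on bounded time intervals, and $\partial_tP_tf=\mathcal LP_tf=P_t\mathcal Lf$.*

*Proof.* By the affine formula ([T, Proposition 1.4.4] and its proof),
$$
\mathbb E_{\xi,y}\big[e^{i\omega\xi_t+i\eta Y_t}\big]=\exp\Big(i\omega\xi+y\vartheta(t)+\kappa\theta\int_0^t\vartheta(s)\,ds\Big),
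$$
where $\vartheta'=\frac{\sigma^2}2\vartheta^2-\kappa\vartheta-\zeta(\omega)$, $\vartheta(0)=i\eta$ and $\operatorname{Re}\vartheta\le0$. Since
$$
\tfrac12(|\vartheta|^2)'=\big(\tfrac{\sigma^2}2\operatorname{Re}\vartheta-\kappa\big)|\vartheta|^2-\operatorname{Re}(\zeta\bar\vartheta),
$$
we have $|\vartheta(t)|\le|\eta|+t|\zeta(\omega)|$. We can therefore extend $f$ to an element of $C_c^\infty(\mathbb R^2)$, write it as a Fourier integral and differentiate under the integral sign. This gives the regularity and the first equality. The second follows from Itô's formula. ∎

Define the potentials
$$
Gg(t)=\int_t^TP_{s-t}g(s)\,ds,\qquad \hat G\varphi(t)=\int_0^t\hat P_{t-s}\varphi(s)\,ds .
$$
By the same Fourier representation, they are smooth when $g$ and $\varphi$ are smooth and compactly supported. For $\varphi\in C_c^\infty(Q_\infty)$, the function $\hat G\varphi$ vanishes near $t=0$, and $\mathcal D^*\hat G\varphi=\hat G\mathcal D^*\varphi=-\varphi$. Together with (3.1), this gives, for bounded Borel $f$ and $g$,
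$$
u=P_{T-t}f+Gg\ \text{ on }Q\quad\Longrightarrow\quad-\mathcal Du=g+f\delta_T\ \text{ in }Q_\infty . \tag{3.2}
$$

### 3.2 A gradient estimate

**Proposition 3.2.** *Let $f,F\in C_c^\infty(\bar{\mathcal O})$ satisfy $|\partial_yf|\le F$ and $|\mathcal Lf|\le\kappa\theta F$. Then $|\partial_yP_tf|\le P_tF$ for all $t\ge0$.*

*Proof.* Write $\mathcal L=y\mathcal A+\kappa\theta\,\partial_y$, where $\mathcal A=\frac{\sigma^2}2\partial_y^2-\kappa\partial_y+\mathcal B$ has constant coefficients. Let $q=P_tf$. Differentiating its equation gives
$$
(\partial_t-\mathcal L)\partial_yq=\mathcal Aq .
$$
The equation itself gives
$$
y\mathcal Aq=P_t\mathcal Lf-\kappa\theta\,\partial_yq\le\kappa\theta\,(P_tF-\partial_yq).
$$
Hence $d=\partial_yq-P_tF$ satisfies $d(0)\le0$ and
$$
y\,(\partial_t-\mathcal L)d\le-\kappa\theta\,d\quad\text{on }[0,\infty)\times\bar{\mathcal O}.
$$
Wherever $d>0$, it follows that $y>0$ and $(\partial_t-\mathcal L)d<0$.

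Let $\Theta(r)=r_+^3$. By convexity, $(\partial_t-\mathcal L)\Theta(d)\le0$ everywhere. So $s\mapsto\Theta(d(t-s,Z_s))$ is a bounded submartingale, and $\Theta(d(t,z))\le\mathbb E_z[\Theta(d(0,Z_t))]=0$. Applying the same argument to $-f$ completes the proof. ∎

Since $\partial_\xi$ commutes with $\hat P_t$, we obtain the following. If $\varphi\in C_c^\infty(Q_\infty)$, and $0\le\varphi^\sharp\in C_c^\infty(Q_\infty)$ equals a large enough constant on the support of $\varphi$, then
$$
|\hat G\varphi|+|\partial_\xi\hat G\varphi|+|\partial_y\hat G\varphi|\le\hat G\varphi^\sharp . \tag{3.3}
$$

### 3.3 Estimates on the joint law

**Lemma 3.3.** *Assume $(\rho,\sigma)\neq(1,2\kappa)$. Then $P_t(z,dz')=p_t(z,z')\,\mathfrak n(dz')$, with $p$ jointly continuous for $t>0$. For $t\le1$ and $z,z'$ in a compact set, $p_t(z,z')\le Ct^{-\beta-3}$. For each $(t,z')$ there is $z$ with $p_t(z,z')>0$. If $|\rho|<1$, then $p>0$ everywhere.*

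*Proof.* We use the classical formula of Pitman and Yor [PY], which follows from the CIR density by a Girsanov change of the mean reversion rate. For $\zeta\ge0$,
$$
\mathbb E_y[e^{-\zeta I_t};Y_t\in dy']=k_t(\zeta;y,y')\,m(y')\,dy',
$$
where
$$
k_t(\zeta;y,y')=e^{\kappa(y+y'+\kappa\theta t)/\sigma^2}\,\alpha_1^\beta\,e^{-\alpha_2(y+y')}\sum_{j\ge0}\frac{(\alpha_1^2yy')^j}{j!\,\Gamma(j+\beta)},
$$
$$
w=\frac t2\sqrt{\kappa^2+2\sigma^2\zeta},\qquad\alpha_0=\frac2{\sigma^2t},\qquad\alpha_1=\frac{\alpha_0w}{\sinh w},\qquad\alpha_2=\alpha_0w\coth w .
$$
The formula extends analytically to $\operatorname{Re}\zeta\ge0$ through
$$
\Big(\frac w{\sinh w}\Big)^\beta=\prod_{j\ge1}\Big(1+\frac{w^2}{\pi^2j^2}\Big)^{-\beta},\qquad w\coth w=1+2\sum_{j\ge1}\frac{w^2}{w^2+\pi^2j^2}.
$$
Since $\operatorname{Re}w^2\ge0$, these expansions give $|\alpha_1|\le\alpha_0$, $\operatorname{Re}\alpha_2\ge\alpha_0$ and $|\alpha_1|^\beta\le C\alpha_0^\beta(1+|w|^2)^{-2}$. Since $\Gamma(j+\beta)\ge c\,j!/(j+1)$, the series in $k_t$ is bounded by $C(1+\alpha_0\sqrt{yy'})e^{2\alpha_0\sqrt{yy'}}$. Thus, for bounded $t,y,y'$,
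$$
|k_t(\zeta;y,y')|\le Ct^{-\beta-1}(1+t^2|\zeta|)^{-2}.
$$
Our assumption implies $|\zeta(\omega)|\ge c|\omega|$ for $|\omega|\ge1$. Fourier inversion gives
$$
p_t(z,z')=\frac1{2\pi}\int e^{-i\omega(\xi'-\xi)}k_t(\zeta(\omega);y,y')\,d\omega ,
$$
and the continuity and the upper bound follow. Moreover $\int p_t(z,z')\,d\xi=k_t(0;y,y')>0$.

Finally, $k_t(\cdot\,;y,y')$ is the Laplace transform of a nonzero finite measure on $[0,\infty)$. This holds for a.e. $y'$ by disintegration, and for all $y'$ by continuity. The measure has no atom at $0$, because $k_t\to0$ as $\zeta\to\infty$. If $|\rho|<1$, then $p_t$ is, in the variable $\xi'$, a mixture of nondegenerate Gaussian densities, hence positive. ∎

## 4 A comparison principle without growth conditions

We need a form of Kato's inequality [Ka] valid up to the degenerate boundary. It is proved in the Appendix.

**Lemma 4.1.** *Let $U\subset Q_\infty$ be open and $f,g\in L^1_{loc}(U)$. If $\mathcal Df\ge g$ in $U$, then $\mathcal Df_+\ge g\mathbf 1_{\{f>0\}}$ in $U$.*

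Fix an even smooth function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We set
$$
\chi_r(\xi,y)=\chi(\xi/r)\chi(y/r),\qquad K_r=\{|\xi|\le r,\ 0\le y\le r\}.
$$

**Theorem 4.2.** *Let $0\le u\in L^1_{loc}(Q_\infty)$ vanish for $t>T$, and assume $\nu:=-\mathcal Du\ge0$.*

1. *For $0\le\varphi\in C_c^\infty(Q_\infty)$ we have $\int u\varphi=\int\hat G\varphi\,d\nu$.*
2. *If $|w|\le u$ and $\mathcal Dw\ge0$ in $Q_\infty$, then $w\le0$ a.e.*

*Proof.* **Step 1: truncation.** Let $w\in L^1_{loc}(Q_\infty)$ vanish for $t>T$, and let $q$ be smooth and vanish near $t=0$. We may use $\chi_rq$ as a test function, after a cutoff in time beyond $T$ which has no effect. We have
$$
\mathcal D^*(\chi_rq)=\chi_r\mathcal D^*q+q\,\hat{\mathcal L}\chi_r+\sigma^2y\,\partial_y\chi_r\,\partial_yq+\bar\rho^2y\,\partial_\xi\chi_r\,\partial_\xi q .
$$
On the support of $\chi_r$ we have $y\le2r$. So the coefficients of $q$, $\partial_yq$ and $\partial_\xi q$ in the last three terms are bounded uniformly in $r\ge1$, and they vanish on $K_r$. By dominated convergence,
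$$
\int|w|\big(|q|+|\partial_\xi q|+|\partial_yq|+|\mathcal D^*q|\big)<\infty\quad\Longrightarrow\quad\lim_{r\to\infty}\langle\mathcal Dw,\chi_rq\rangle=\int w\,\mathcal D^*q . \tag{4.1}
$$

**Step 2: integrability.** Let $0\le\varphi\in C_c^\infty(Q_\infty)$ and $q=e^{-t}\hat G\varphi$, so that $\mathcal D^*q=q-e^{-t}\varphi$. For a constant $k>0$, Lemma 4.1 applied to $k-u$ gives $\mathcal D(u\wedge k)\le0$. The function $u\wedge k$ is bounded and $\hat G\varphi^\sharp\in L^1(Q)$. By (3.3), we may apply (4.1) to $u\wedge k$, and we get
$$
\int(u\wedge k)\,q\le\int(u\wedge k)\,e^{-t}\varphi .
$$
Letting $k\to\infty$ shows that $\int u\,\hat G\varphi<\infty$ for every nonnegative test function $\varphi$.

**Step 3: conclusion.** Apply Step 2 to $\varphi^\sharp$. By (3.3), the limit (4.1) holds for $q=\hat G\varphi$ and every $w$ with $|w|\le u$:
$$
\int w\varphi=-\lim_{r\to\infty}\langle\mathcal Dw,\chi_r\hat G\varphi\rangle .
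$$
This gives part 2. Taking $w=u$ and using monotone convergence gives part 1. ∎

**Remark 4.3.** If $\nu=f\delta_T$, then part 1 and (3.1) give $u=P_{T-t}f$ a.e. Thus every nonnegative solution of the pricing equation up to the boundary $y=0$ is the European price of its terminal value, whatever its growth.

## 5 Connection with the optimal stopping problem

### 5.1 Penalized problem

Let $\psi$ be any payoff and $\psi_n=(\psi\wedge n)\chi_n$. There is a unique bounded Borel function $u_n$ on $[0,T]\times\bar{\mathcal O}$ such that
$$
u_n=P_{T-t}\psi_n(T)+Gg_n,\qquad g_n=n(\psi_n-u_n)_+ . \tag{5.1}
$$
Indeed, the right-hand side is a contraction for the norm $\sup e^{2nt}|u|$. If $\psi$ is continuous, so is $u_n$, by the Feller property. The strong Markov property gives
$$
u_n(t,z)=\mathbb E\Big[u_n(\tau,Z_\tau)+\int_t^\tau g_n(s,Z_s)\,ds\Big],\qquad\tau\in\mathcal T_{t,T}. \tag{5.2}
$$
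For a bounded progressively measurable process $\lambda\ge0$, put $D_s=\exp(-\int_t^s\lambda_r\,dr)$ and
$$
J(\psi,\lambda)=\mathbb E\Big[\int_t^T\lambda_sD_s\,\psi(s,Z_s)\,ds+D_T\,\psi(T,Z_T)\Big].
$$

**Proposition 5.1.** *The sequence $u_n$ increases to*
$$
\bar u=\sup_\lambda J(\psi,\lambda)\le u^*, \tag{5.3}
$$
*and $\bar u\ge\psi$ a.e. The payoff $\psi\wedge\bar u$ is a reduced version of $\psi$, and $\psi$ is reduced if and only if $u^*=\bar u$ a.e. If $\psi$ is lower semicontinuous, then $u^*=\bar u$ everywhere.*

*Proof.* The representation by stopping intensities is that of [BL]. The process $u_n(s,Z_s)+\int_t^sg_n(r,Z_r)\,dr$ is a bounded martingale. Integrating a continuous version of it by parts against $D_s$ gives
$$
u_n(t,z)=\mathbb E\Big[\int_t^TD_s\,(g_n+\lambda_su_n)(s,Z_s)\,ds+D_T\,\psi_n(T,Z_T)\Big].
$$
For $0\le\lambda\le n$ we have $g_n+\lambda u_n\ge\lambda\psi_n$, with equality for $\lambda=n\mathbf 1_{\{\psi_n>u_n\}}$. Hence $u_n=\max_{\lambda\le n}J(\psi_n,\lambda)$, which increases to $\sup_\lambda J(\psi,\lambda)$. Moreover
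$$
J(\psi,\lambda)=\int_0^\infty e^{-c}\,\mathbb E[\psi(\tau_c,Z_{\tau_c})]\,dc,\qquad\tau_c=T\wedge\inf\{s\ge t:D_s\le e^{-c}\}.
$$
This proves (5.3). By (5.2), we also have
$$
\mathbb E[\bar u(\tau,Z_\tau)]\le\bar u(t,z),\qquad\tau\in\mathcal T_{t,T}. \tag{5.4}
$$

The choice $\lambda\equiv j$ gives $\bar u(t)\ge\int_0^{T-t}je^{-js}P_s\psi_n(t+s)\,ds$. As $j\to\infty$, the right-hand side tends to $\psi_n$ in $L^1(Q)$. Indeed, these operators are contractions on $L^1(Q)$, and Scheffé's lemma gives the convergence for nonnegative continuous functions with compact support. So $\bar u\ge\psi$ a.e. Since $\bar u(T)=\psi(T)$, the payoff $\psi\wedge\bar u$ is a version of $\psi$. By (5.4), its price is at most $\bar u$.

Let $\psi'$ be any version of $\psi$. Since $\mathfrak n$ is invariant, for a.e. starting point we have $J(\psi',\lambda)=J(\psi,\lambda)$ for all $\lambda$. By (5.3), the price of $\psi'$ is a.e. at least $\bar u$. This proves the claims on reduced payoffs.

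If $\psi$ is lower semicontinuous, Fatou's lemma with $\lambda\equiv j\to\infty$ gives $\bar u\ge\psi$ everywhere. Then (5.4) yields $u^*\le\bar u$. ∎

### 5.2 Proof of Theorem 2.2

We prove the statement for $\bar u$ and an arbitrary payoff, which suffices by Proposition 5.1. By (3.2),
$$
-\mathcal Du_n=g_n+\psi_n(T)\delta_T . \tag{5.5}
$$
Let $v$ be a supersolution in $U$. Then $\mathcal D(u_n-v)\ge-g_n$. Since $v\geq\psi_n$, we have $g_n=0$ a.e. on $\{u_n>v\}$. Lemma 4.1 gives
$$
\mathcal D(u_n-v)_+\ge0\quad\text{in }U. \tag{5.6}
$$

*Existence.* If $\bar u\in L^1_{loc}(Q)$, we let $n\to\infty$ in (5.5) and (5.6). This shows that $\bar u$ is a weak solution.

*Uniqueness.* Take $U=Q_\infty$ in (5.6). Since $0\le(u_n-v)_+\le u_n$, Theorem 4.2 gives $u_n\le v$ a.e. Therefore
$$
\bar u\le v\ \text{ a.e. for every supersolution }v\text{ in }Q_\infty . \tag{5.7}
$$
Now let $u$ be a weak solution. By (5.7), $\bar u\le u$, so $\bar u$ is locally integrable and is a supersolution. By Definition 2.1, the function $w=(u-\bar u)_+$ satisfies $\mathcal Dw\ge0$. Since $0\le w\le u$, Theorem 4.2 gives $w=0$.

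*The last assertion.* By (5.3) and (5.4),
$$
u^*(t,z)\ge\int p_{s-t}(z,z')\,\bar u(s,z')\,\mathfrak n(dz'),\qquad t<s\le T. \tag{5.8}
$$
If $|\rho|<1$, the density is continuous and positive. So $u^*(0,z)<\infty$ implies $\bar u\in L^1_{loc}(Q)$. ∎

### 5.3 Continuous payoffs

We first prove a local bound that holds up to $y=0$ and $t=T$.

**Lemma 5.2.** *Assume $(\rho,\sigma)\ne(1,2\kappa)$, and let $r\ge1$ and $t_0\in(0,T)$. Let $w=P_{T-t}f+Gg$, where $f,g\ge0$ are bounded and vanish for $z\in K_{r+1}$. Then*
$$
\sup_{[t_0,T]\times K_r}w\le C\int_{[t_0,T]\times K_{r+1}}w,
$$
*with $C$ independent of $f$ and $g$.*

*Proof.* Let $r_j=r+1-2^{-j}$ and $M_j=\sup_{[t_0,T]\times K_{r_j}}w$. Denote by $I$ the integral in the statement. Start from $(t,z)\in[t_0,T]\times K_{r_j}$, and stop at the first of the times $t+h$, $T$ and the exit time from $K_{r_{j+1}}$.

For $h\le1$, Doob's inequality bounds the probability of an exit before $t+h$ by $C4^jh$. Since $w(T)=0$ on $K_{r+1}$, the strong Markov property and Lemma 3.3 give
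$$
w(t,z)\le C4^jh\,M_{j+1}+Ch^{-\beta-3}\int_{K_{r+1}}w(t+h)\,d\mathfrak n .
$$
Averaging over $h\in[\varepsilon4^{-j},2\varepsilon4^{-j}]$, we obtain
$$
M_j\le C\varepsilon M_{j+1}+C_\varepsilon4^{j(\beta+4)}I .
$$
Choose $\varepsilon$ so small that $C\varepsilon4^{\beta+4}\le1/2$. Since $(M_j)$ is bounded, iteration gives $M_0\le CI$. ∎

*Proof of Theorem 2.3.* Here $u^*=\bar u$ is an increasing limit of continuous functions, so it is lower semicontinuous. If $u^*$ is finite on $Q$, then $u^*\in L^1_{loc}(Q)$. To see this near $(s,z')\in Q$, choose $t\in(0,s)$ and $z$ with $p_{s-t}(z,z')>0$, and apply (5.8). In Steps 1–3 we assume only that $u^*\in L^1_{loc}(Q)$.

**Step 1: finiteness and continuity.** Suppose first that the payoff is smooth with compact support. Itô's formula with $\lambda\equiv n$ gives $u_n\ge\psi-C/n$ for large $n$, so $u_n\le u^*\le u_n+C/n$ by (5.2). By uniform approximation, every continuous payoff with compact support has a continuous price.

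In general, let $u_k^*$ and $w_k$ be the prices of $\psi\chi_k$ and $\psi(1-\chi_k)$. Then $u_k^*$ is bounded and continuous, and
$$
u_k^*\le u^*\le u_k^*+w_k .
$$
By (5.5), $\mathcal Dw_k=0$ in the interior of $(0,\infty)\times K_k$. The sequence $w_k$ decreases to a function $w$ with $0\le w\le u^*$ and $\mathcal Dw=0$ in $Q_\infty$. Theorem 4.2 gives $w=0$ a.e., so $w_k\to0$ in $L^1_{loc}(Q)$.

For $k\ge r+1$, Lemma 5.2 applies to the penalized approximations of $w_k$. By monotone convergence its conclusion holds for $w_k$. Hence $w_k\to0$ locally uniformly on $Q$, and $u^*$ is finite and continuous there.

**Step 2: existence.** We know that $u^*$ is a supersolution with $u^*(T)=\psi(T)$. Near a point where $u^*>\psi$, continuity and monotonicity give $u_n>\psi$ on a fixed neighbourhood for all large $n$. There $g_n=0$. So $\mathcal Du^*=0$ in $\{t<T,\ u^*>\psi\}$.

**Step 3: optimal exercise.** Let $\tau^*$ and $\tau_k$ be the first entry times into $\{u^*=\psi\}$ and $\{u_k^*=\psi\chi_k\}$. For a bounded continuous payoff with a continuous price, this entry time is optimal [PS, Corollary 2.9]. Hence $u_k^*(t,z)\le\mathbb E[\psi(\tau_k,Z_{\tau_k})]$.

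Each path stays in $K_k$ for large $k$, and then $\tau_k\le\tau^*$ because $u_k^*\le u^*$. By locally uniform convergence, $u^*=\psi$ at every limit point of $(\tau_k,Z_{\tau_k})$. Thus $\tau_k\to\tau^*$ a.s. The family $\{\psi(\tau,Z_\tau):\tau\in\mathcal T_{t,T}\}$ is uniformly integrable, since $\psi\chi_k$ is bounded and $w_k(t,z)\to0$. Letting $k\to\infty$ shows that $\tau^*$ is optimal.

**Step 4: uniqueness.** Let $u\in C(Q)$ solve (2.2). A cutoff in time near $T$ shows that $-\mathcal Du\ge\psi(T)\delta_T$ in $Q_\infty$. By (5.7), $u^*\le u$ a.e., and so $u^*\in L^1_{loc}(Q)$.

Fix $\varepsilon>0$ and set $w=(u-u^*-\varepsilon)_+$. In the open set $\{t<T,\ u>\psi\}$, Lemma 4.1 gives $\mathcal Dw\ge0$. In the open set $\{u<u^*+\varepsilon\}\cup\{t>T\}$ we have $w=0$. These two sets cover $Q_\infty$, so $w=0$ by Theorem 4.2. Hence $u=u^*$ a.e., and everywhere by Step 1. ∎

**Remark 5.3.** Step 4 gives $u=u^*$ a.e. for all parameters. Existence of a continuous solution can fail when $(\rho,\sigma)=(1,2\kappa)$, because $\xi_t$ is then constant.

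Take continuous functions $\alpha_j\ge0$ with disjoint supports contained in $[1/(2j),2/j]$ and with $\alpha_j(1/j)=1$. Take continuous $f_j(y)\ge0$ supported in $[j,j+1]$, scaled to have price $1$ at $t=T/2$, $y=0$. The payoff $\sum_j\alpha_j(\xi)f_j(y)$ is continuous. Its price is finite everywhere and continuous for $\xi\ne0$. At $t=T/2$, $y=0$, it equals $1$ for $\xi=1/j$ and $0$ for $\xi<0$. It therefore does not agree a.e. with a continuous function.

**Remark 5.4.** Set
$$
R(p,q)=\tfrac12(p^2+2\rho\sigma pq+\sigma^2q^2)-\tfrac p2-\kappa q .
$$
Let $\vartheta$ solve $\vartheta'=R(p,\vartheta)$, $\vartheta(0)=q$, on its maximal interval $[0,T^*(p,q))$. This is the moment explosion time; see [AP] for $q=0$. By Remark 4.3, for $s<T^*(p,q)$,
$$
P_s(e^{px+qy})=\exp\Big(px+\vartheta(s)y+\kappa\theta\int_0^s\big(\rho p/\sigma+\vartheta(r)\big)dr\Big)\quad\text{a.e.} \tag{5.9}
$$
If $T<T^*(p,q)$ and $C$ is large, the function $\exp\big(px+y\max(q,\vartheta(T-t))+C(T-t)\big)$ is a classical supersolution above $e^{px+qy}$. Hence any payoff bounded by a finite linear combination of such exponentials has a price of exponential growth. If $T>T^*(p,q)$, then (5.9) shows that $e^{px+qy}$ has infinite price on a set of positive measure, so there is no solution.

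The growth condition of [T] corresponds to $(p,q)=(1,0)$ and $(0,L)$, for which $T^*=\infty$.

## 6 Existence and uniqueness of solutions to the variational inequality

We now prove Theorem 2.4. In this section $|\rho|<1$, and we use the coordinates $(x,y)$.

### 6.1 Identification of local solutions

For $f$ with the regularity of a local solution, and $\phi\in L^2([0,T];V)$ with compact support in $Q$, set
$$
\mathcal E(f,\phi)=\int_Q\big(-\phi\,\partial_tf+yA\nabla f\cdot\nabla\phi-\bar\kappa y\,\phi\,\partial_xf\big)\,dt\,d\mathfrak n .
$$
The density $\varpi=d\mathfrak m/d\mathfrak n$ is positive and locally Lipschitz. The time integral of the left-hand side of (2.3) equals $\mathcal E(u,\varpi(v-u))$. For $\varphi\in C_c^\infty(Q_\infty)$, integration by parts gives
$$
\mathcal E(f,\varphi)=-\langle\mathcal Df+f(T)\delta_T,\varphi\rangle . \tag{6.1}
$$
There is no boundary term at $y=0$, because $y^{\beta-1}f$ is locally Lebesgue integrable up to $y=0$.

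Let $u$ be a local solution for an arbitrary payoff. We show that $u=\bar u$ a.e., which proves part 1. Taking $v=u+\varphi/\varpi$ with $\varphi\ge0$, we see from (6.1) that $u$ is a supersolution. By (5.7), $w=u-\bar u\ge0$.

In (5.1), approximate $\psi_n(T)$ and $g_n$ in $L^1$ by nonnegative smooth functions with compact support. A diagonal choice gives functions $v_j$, smooth on $Q$, such that $(\partial_t+\mathcal L)v_j\le0$, and such that $v_j\to\bar u$ and $v_j(T)\to\psi(T)$ in $L^1_{loc}$.

Let $\Theta(r)=\int_0^r\min(s_+,1)\,ds$ and $\eta\in C_c^\infty(Q_\infty)$. Put $f_j=u-v_j$ and $\phi_j=\eta^2\Theta'(f_j)$. We have $\mathcal E(v_j,\phi_j)\ge0$ and $(\Theta'')^2=\Theta''$. The chain rule therefore gives
$$
\mathcal E(u,\phi_j)\ge\mathcal E(f_j,\phi_j)=\mathcal E(\Theta(f_j),\eta^2)+E_j,\qquad E_j=\int_Q\eta^2y\,A\nabla\Theta'(f_j)\cdot\nabla\Theta'(f_j).
$$
The left-hand side is at most $C(1+E_j^{1/2})$. By (6.1), $\mathcal E(\Theta(f_j),\eta^2)\to-\langle\mathcal D\Theta(w),\eta^2\rangle$. Hence $E_j$ is bounded, and $\phi_j$ converges weakly in $L^2([0,T];V)$ to $\phi=\eta^2\Theta'(w)$. In the limit,
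$$
\mathcal E(u,\phi)\ge-\langle\mathcal D\Theta(w),\eta^2\rangle .
$$
Since $0\le\phi\le\eta^2w$, we have $u-\varepsilon\phi/\varpi\ge\bar u\ge\psi$ for small $\varepsilon>0$. So (2.3) gives $\mathcal E(u,\phi)\le0$.

Squares are dense among nonnegative test functions, so $\mathcal D\Theta(w)\ge0$ in $Q_\infty$. Since $0\le\Theta(w)\le u$, Theorem 4.2 gives $w=0$. ∎

### 6.2 Energy estimates

Assume $\mathcal H^1$, together with either (2.4) or $(1+y)\bar u\in L^2([0,T];H)$. The bounded payoff $\psi\wedge n$ satisfies $\mathcal H^1$ with the same $\Psi$, so it admits a solution $u^{(n)}$ by [T, Theorem 1.2.3]. By Section 6.1 and (5.3), $u^{(n)}\uparrow\bar u$ a.e. Below, constants do not depend on $n$.

**Change of weight.** Let
$$
\ell=\log\cosh(\gamma x/2)+\mu y/2,\qquad f=e^{-\ell}u^{(n)},\qquad F=e^{-\ell}(\psi\wedge n).
$$
Denote by $(\cdot,\cdot)$ the scalar product of $L^2(y^{\beta-1}dx\,dy)$, and set $\tilde a(f,g)=a_0(e^\ell f,e^{-\ell}g)$.

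The function $e^{-2\ell+\gamma|x|+\mu y}$ is Lipschitz with values in $[1,4]$. In (2.3) we may multiply $v-u$ by any bounded nonnegative Lipschitz function, since a small multiple of the product is again an admissible perturbation. So, for every such function $\omega$ and every $g\ge F$ with $e^\ell g\in L^2([0,T];V)$,
$$
-(\partial_tf,\omega(g-f))+\tilde a(f,\omega(g-f))\ge0\quad\text{for a.e. }t. \tag{6.2}
$$

Introduce the symmetric form $\bar a(f,g)=\int y^\beta A\nabla f\cdot\nabla g\,dx\,dy$ and the bounded functions
$$
c=-R(\nabla\ell),\qquad c_0=\tfrac12\ell_{xx}=\tfrac12\big(\gamma^2/4-\ell_x^2\big)>0,\qquad\tilde b=b-2A\nabla\ell .
$$
Expanding $\tilde a$ and integrating by parts, with $\operatorname{div}(A\nabla\ell)=c_0$, we get
$$
\tilde a(f,g)=\bar a(f,g)+\big(y\,\tilde b\cdot\nabla f+[y(c-c_0)+O(1)]f,\ g\big), \tag{6.3}
$$
$$
\tilde a(f,g)=\bar a(f,g)+\big(f,\ -y\,\tilde b\cdot\nabla g+[y(c+c_0)+O(1)]g\big), \tag{6.4}
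$$
where $O(1)$ denotes a bounded function.

Condition (2.4) says exactly that $R(\pm\gamma/2,\mu/2)\le0$. The difference $c-c_0$ is an affine function of $\ell_x\in(-\gamma/2,\gamma/2)$, with endpoint values $-R(\pm\gamma/2,\mu/2)$. Hence (2.4) implies $c\ge c_0$.

**Estimate in space.** Let $d=f-F$ and $\omega=1+y\wedge M$, so that $y|\omega'|\le\omega$. Put
$$
N^2=\int y^\beta\omega\big(|\nabla d|^2+(|c|+c_0)d^2\big)\,dx\,dy .
$$
Averaging (6.3) and (6.4) and using Young's inequality, we find constants $\delta,\delta'>0$, independent of $M$, such that
$$
\tilde a(d,\omega d)\ge\int y^\beta\omega\big(\delta|\nabla d|^2+c\,d^2\big)\,dx\,dy-C(\omega d,d)\ge\delta'N^2-C(\omega d,d)-S(t).
$$
Under (2.4) we take $S=0$, since $|c|+c_0\le2c$. In the other case we take $S(t)=C\|(1+y)\bar u(t)\|_H^2$, since $0\le d\le e^{-\ell}\bar u$. In both cases $S$ is integrable.

Now choose $g=F$ in (6.2), and estimate $\tilde a(F,\omega d)$ by (6.4) and the Cauchy–Schwarz inequality:
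$$
\begin{aligned}-\frac12\frac d{dt}(\omega d,d)+\tilde a(d,\omega d)&\le(\partial_tF,\omega d)-\tilde a(F,\omega d)\\&\le C\big(\|\Psi\|_V+\|\sqrt{1+y}\,\psi\|_V\big)\big(N+(\omega d,d)^{1/2}\big).\end{aligned}
$$
Since $d(T)=0$, Gronwall's lemma bounds $\sup_t(\omega d,d)+\int_0^TN^2dt$ independently of $M$. Letting $M\to\infty$ and using $\mathcal H^1$ for $F$, we obtain
$$
\int_0^T\!\!\int y^{\beta-1}(1+y)\big(f^2+y|\nabla f|^2+y(|c|+c_0)f^2\big)\,dx\,dy\,dt\le C. \tag{6.5}
$$
In particular $u^{(n)}$ is bounded in $L^2([0,T];V)$. Moreover (6.3) reads $\tilde a(f,g)=\bar a(f,g)+(k,g)$, where $\int_0^T(k,k)\,dt\le C$ by (6.5).

**Estimate in time.** Let $\tilde\Psi=e^{-\ell}\Psi$. For this step, extend $f$ and $F$ by $F(T)$, and $\tilde\Psi$ by $0$, for $t>T$. In (6.2) take $\omega=1$ and
$$
g(t)=f(t+h)+\int_t^{t+h}\tilde\Psi(s)\,ds\ \ge F(t).
$$
Since $\bar a$ is symmetric and nonnegative,
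$$
2\bar a\big(f(t),f(t+h)-f(t)\big)\le\bar a\big(f(t+h),f(t+h)\big)-\bar a\big(f(t),f(t)\big).
$$
Integrating (6.2) in time, dividing by $h$ and letting $h\downarrow0$, we get
$$
\int_0^T(\partial_tf-k,\ \partial_tf+\tilde\Psi)\,dt\le\frac12\bar a\big(F(T),F(T)\big)+\int_0^T\bar a(f,\tilde\Psi)\,dt\le C .
$$
So $\partial_tu^{(n)}$ is bounded in $L^2([0,T];H)$.

### 6.3 End of the proof of Theorem 2.4

Under either assumption of Section 6.2, $u^{(n)}\rightharpoonup\bar u$ in $L^2([0,T];V)$ and $\partial_tu^{(n)}\rightharpoonup\partial_t\bar u$ in $L^2([0,T];H)$. The trace of $\bar u$ at $T$ is therefore $\psi(T)$. By monotone convergence, $\sqrt{1+y}\,u^{(n)}$ converges strongly in $L^2([0,T];H)$.

Any $v\ge\psi$ in $L^2([0,T];V)$ is admissible for every $n$. In the time integral of (2.3), the principal part of $a(u^{(n)},u^{(n)})$ is weakly lower semicontinuous, and all the other terms converge. So $\bar u$ satisfies the integrated inequality. Taking $v=\bar u$ outside a measurable set of times gives (2.3). This proves part 2 and the sufficiency in part 3.

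Conversely, suppose that (2.4) fails. Then $R(p,\mu/2)>0$ for some $p$ with $|p|<\gamma/2$. Choose $q<\mu/2$ so close to $\mu/2$ that the function $\vartheta$ of Remark 5.4 exceeds $\mu/2$ on a subinterval of $(0,T\wedge T^*(p,q))$. The continuous payoff $e^{px+qy}$ satisfies $\mathcal H^1$. By (5.9), its European price, and hence $u^*(t)$, lies outside $H$ for a set of times of positive measure. By part 1, (2.3) has no solution. ∎

## Appendix: Proof of Lemma 4.1

Let $\Theta\in C^2(\mathbb R)$ be convex, with $\Theta=0$ on $(-\infty,0]$, $0\le\Theta'\le1$ and $\Theta''$ bounded. It suffices to prove
$$
\mathcal D\Theta(f)\ge\Theta'(f)\,g, \tag{A.1}
$$
and then to let $\Theta'\uparrow\mathbf 1_{(0,\infty)}$.

The claim is local, so we may assume that $U$ is the product of a rectangle in $(t,\xi)$ and a bounded interval $J$, open in $[0,\infty)$. Convolution in $(t,\xi)$ commutes with $\mathcal D$, and (A.1) is stable under $L^1_{loc}$ convergence of $f$ and $g$. We may therefore assume that $f$ and $g$ are smooth in $(t,\xi)$, with all $(t,\xi)$-derivatives bounded by functions of $y$ in $L^1(J,m\,dy)$.

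Put $m_1=\frac{\sigma^2}2y\,m$, so that $m_1'=\kappa(\theta-y)m$, and put $k=g-\partial_tf-y\mathcal Bf$. Fix $(t,\xi)$ and let primes denote derivatives in $y$. The hypothesis becomes
$$
\int_Jf\,(m_1\varphi')'\,dy-\int_Jk\varphi\,m\,dy\ge0,\qquad0\le\varphi\in C_c^\infty(J).
$$
The left-hand side is thus a nonnegative Radon measure on $J$. Hence $f$ is locally Lipschitz for $y>0$, the flux $\mathsf F=m_1f'$ has locally bounded variation on $J$, and $d\mathsf F\ge km\,dy$ for $y>0$.

If $0\in J$, then $|f'|\le Cy^{-\beta}$ near $0$, so $m_1f\to0$ as $y\to0$. Integration by parts gives
$$
\int_Jf\,(m_1\varphi')'\,dy=\mathsf F(0+)\varphi(0)+\int_{J\setminus\{0\}}\varphi\,d\mathsf F. \tag{A.2}
$$
In particular $\mathsf F(0+)\ge0$.

The flux of $\Theta(f)$ is $\tilde{\mathsf F}=\Theta'(f)\mathsf F$. For $y>0$,
$$
d\tilde{\mathsf F}=\Theta'(f)\,d\mathsf F+\Theta''(f)\,m_1(f')^2dy\ge\Theta'(f)\,km\,dy .
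$$
If $0\in J$, then $\tilde{\mathsf F}$ is bounded near $0$, $\liminf_{y\to0}\tilde{\mathsf F}\ge0$ and $m_1\Theta(f)\to0$. Integrating by parts on $\{y>\varepsilon\}$ and letting $\varepsilon\to0$, we obtain
$$
\int_J\Theta(f)\,(m_1\varphi')'\,dy\ge\int_J\Theta'(f)\,k\varphi\,m\,dy .
$$
For fixed $y$, convexity gives $(\partial_t+y\mathcal B)\Theta(f)\ge\Theta'(f)(\partial_tf+y\mathcal Bf)$. Testing both inequalities against a nonnegative test function on $U$ and adding them proves (A.1). ∎

**Remark A.1.** Suppose that $\beta\ge1$, that $f$ is locally bounded, and that $\mathcal Df\ge g$ is known only in $U\cap\{y>0\}$. In the argument above, $\mathsf F(0+)\in[-\infty,\infty)$ still exists. It must vanish, since otherwise $f$ would be unbounded, $y^{-\beta}$ not being integrable at $0$. By (A.2), the inequality then holds in all of $U$.

## References

[AP] L. Andersen, V. Piterbarg, Moment explosions in stochastic volatility models, *Finance Stoch.* 11 (2007).

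[AT] B. Alziary, P. Takáč, Analytic solutions and complete markets for the Heston model with stochastic volatility, *Electron. J. Differential Equations* (2018), no. 168.

[BE] D. Bakry, M. Émery, Diffusions hypercontractives, *Séminaire de Probabilités XIX* (1985).

[BKX] E. Bayraktar, C. Kardaras, H. Xing, Valuation equations for stochastic volatility models, *SIAM J. Financial Math.* 3 (2012).

[BL] A. Bensoussan, J.-L. Lions, *Applications of Variational Inequalities in Stochastic Control*, North-Holland, 1982.

[BM] V. Barbu, C. Marinelli, Variational inequalities in Hilbert spaces with measures and optimal stopping problems, arXiv:math/0608379.

[Bo] R. Boyko, On non-uniqueness of solutions to degenerate parabolic equations in the context of option pricing in the Heston model, arXiv:2511.11288.

[BPSV] B. Barrios, I. Peral, F. Soria, E. Valdinoci, A Widder's type theorem for the heat equation with nonlocal diffusion, *Arch. Ration. Mech. Anal.* 213 (2014).

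[DF] P. Daskalopoulos, P. Feehan, Existence, uniqueness, and global regularity for degenerate elliptic obstacle problems in mathematical finance, arXiv:1109.1075.

[ES] N. Eldredge, L. Saloff-Coste, Widder's representation theorem for symmetric local Dirichlet spaces, arXiv:1204.1926.

[ET] E. Ekström, J. Tysk, The Black–Scholes equation in stochastic volatility models, *J. Math. Anal. Appl.* 368 (2010).

[FP] P. Feehan, C. Pop, Stochastic representation of solutions to degenerate elliptic and parabolic boundary value and obstacle problems with Dirichlet boundary conditions, *Trans. Amer. Math. Soc.* 367 (2015).

[H] S. Heston, A closed-form solution for options with stochastic volatility with applications to bond and currency options, *Rev. Financ. Stud.* 6 (1993).

[JKO] J. Jeon, T. Kim, J. Oh, Interior smoothness and zero-variance geometry for finite-maturity Heston American puts, arXiv:2610.20000.

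[Ka] T. Kato, Schrödinger operators with singular potentials, *Israel J. Math.* 13 (1972).

[Kl] T. Klimsiak, Obstacle problem for evolution equations involving measure data and operator corresponding to semi-Dirichlet form, arXiv:1612.07274.

[KPP] A. Kogoj, Y. Pinchover, S. Polidoro, On Liouville-type theorems and the uniqueness of the positive Cauchy problem for a class of hypoelliptic operators, arXiv:1404.0288.

[LT] D. Lamberton, G. Terenzi, Variational formulation of American option prices in the Heston model, *SIAM J. Financial Math.* 10 (2019).

[MP] F. Mignot, J.-P. Puel, Inéquations d'évolution paraboliques avec convexes dépendant du temps, *Arch. Ration. Mech. Anal.* 64 (1977).

[NC] K. Nguyen, H. Chau, On regularity of finite-maturity American put options in the Heston model, arXiv:2606.10191.

[PS] G. Peskir, A. Shiryaev, *Optimal Stopping and Free-Boundary Problems*, Birkhäuser, 2006.

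[PY] J. Pitman, M. Yor, A decomposition of Bessel bridges, *Z. Wahrsch. Verw. Gebiete* 59 (1982).

[T] G. Terenzi, *Option prices in stochastic volatility models*, Ph.D. thesis, arXiv:1911.04569.

[W] D. Widder, Positive temperatures on an infinite rod, *Trans. Amer. Math. Soc.* 55 (1944).
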